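# A SHORT PROOF OF THE STRONG DIRECT PRODUCT THEOREMS FOR GENERALIZED DISCREPANCY AND APPROXIMATE DEGREE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Sherstov proved that the generalized discrepancy method in quantum communication and the polynomial method in quantum query complexity satisfy XOR lemmas and threshold direct product theorems. We derive these results, with the accompanying direct sum theorems, from one inequality that has a short inductive proof. The argument covers distinct instances, partial functions, and prior entanglement. It uses no approximation theory, and the hard distribution that it produces makes the instances independent.

## 1. INTRODUCTION

Suppose that one instance of a problem costs $R$ to solve, and that an algorithm faces $n$ instances with a budget well below $nR$. How often can it succeed? A *strong direct product theorem* says that all $n$ answers are correct with probability only $2^{-\Omega(n)}$. A *threshold* direct product theorem says the same when a small constant fraction of mistakes is forgiven. An *XOR lemma* says that even the parity of the answers can be predicted with advantage only $2^{-\Omega(n)}$. Sherstov [13] established all three for quantum communication, with $R$ the generalized discrepancy bound, and for quantum queries, with $R$ the approximate degree. The purpose of this paper is to give a simpler proof.

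*Communication complexity.* For ordinary discrepancy, XOR lemmas are due to Shaltiel [12] and to Lee, Shraibman, and Špalek [8]. The latter result rests on the multiplicativity of the norm $\gamma_2^*$, first proved by Cleve, Slofstra, Unger, and Upadhyay [4]. Viola and Wigderson [15] showed how to pass from XOR lemmas to direct product theorems, and Unger [14] extended this to the threshold form. For *generalized* discrepancy, the only earlier proof known to us is Sherstov's.

*Query complexity.* Lee and Roland [7] later proved an XOR lemma and direct product theorems in terms of quantum query complexity itself, and Ben-David and Ebtehaj [3] obtained distributional versions. These works rely on the tightness of adversary bounds and do not give the statements about approximate degree or communication. The recent composition theorem of Pednekar and Podder [10] determines the approximate degree of any composition of two total functions, but it concerns constant error.

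**1.1. Our results.** Boolean functions take values $\pm1$, so that the XOR of $f_1,\dots,f_n$ on separate inputs is $f_1\otimes\cdots\otimes f_n$. All Boolean functions and sign matrices may be partial.

*Quantum communication.* Put $\mathrm{GDM}(F)=\max\{0,\log\gamma_{2,1/4}(F)\}$, where $\gamma_{2,\epsilon}$ is the approximate factorization norm of Section 2. This is at least the quantity called $\mathrm{GDM}_{1/5}(F)$ in [13], for both total and partial $F$. Protocols may use arbitrary prior entanglement. Throughout, $\alpha=1/4000$.

THEOREM 1.1. *Each sign matrix $F$ has a distribution $\mu_F$ on its domain for which the following holds. Let the inputs to $F_1,\dots,F_n$ be drawn from $\mu_{F_1}\times\cdots\times\mu_{F_n}$. Then a quantum protocol of cost less than*

$$\alpha\min_{|S|=\lceil 0.99n\rceil}\ \sum_{i\in S}\mathrm{GDM}(F_i)$$

- *computes $F_1\otimes\cdots\otimes F_n$ with probability at most $\frac12+\frac12\cdot2^{-\alpha n}$;*
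- *answers $(1-\alpha)n$ or more of the instances correctly with probability at most $2^{-\alpha n}$.*

The same bounds follow for the worst-case success probability. The case $F_1=\cdots=F_n$ gives Sherstov's main theorem [13, Thm. 1.1], and the general case gives [13, Thm. 1.3]. We also recover the direct sum theorem [13, Thm. 1.2].

THEOREM 1.2. *A quantum protocol that computes $F_1\otimes\cdots\otimes F_n$ with worst-case probability $4/5$ has cost at least $\alpha\sum_{i=1}^n\mathrm{GDM}(F_i)$.*

*Quantum query complexity.* The same proof gives [13, Thms. 1.4 and 1.5].

THEOREM 1.3. *Theorems 1.1 and 1.2 hold for quantum query algorithms and Boolean functions $f_i$ on $\{-1,+1\}^m$, with $\deg_{1/5}(f_i)$ in place of $\mathrm{GDM}(F_i)$.*

**1.2. Our techniques.** A lower bound for $f$ is certified by a dual witness $\psi$, whose sign disagrees with $f$ on some of its mass. In $\psi^{\otimes n}$ these errors accumulate. Sherstov suppresses them by multiplying $\psi^{\otimes n}$ by a specially designed polynomial, whose effect on the correlation and on the dual norm must then be estimated. His direct product theorems need a second polynomial, taken from de Wolf's theorem on the small-error approximation of symmetric functions. Matrices of small complexity are treated through Hadamard submatrices, and the direct sum theorems through a dyadic grouping of the instances.

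We need none of these steps, because we do not construct a witness for $n$ instances. We delete the errors of $\psi$ in a *single* instance and let $\mu$ be the distribution that remains. Then

$$\mu f=\frac{\psi-\eta\xi}{1-\eta},$$

where $\eta\leqslant2/5$ is the deleted mass and $\|\psi\|_1,\|\xi\|_1\leqslant1$.

To see why this suffices, put $h=\deg_{1/5}(f)$. Let $C_n(c)$ be the largest correlation under $\mu^n$ between $f^{\otimes n}$ and a polynomial of degree at most $c$ that is *bounded by* $1$. Summing the last block of variables against $\psi$ or $\xi$ keeps the polynomial bounded by $1$, and in the case of $\psi$ lowers its degree by $h$. Hence

$$C_n(c)\leqslant\tfrac53\,C_{n-1}(c-h)+\tfrac23\,C_{n-1}(c),$$

which gives $C_n(c)\leqslant(25/2)^{c/h}(4/5)^n$. This is the XOR lemma. Theorem 3.2 carries out this induction for both models and for instances of unequal complexity.

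Several ingredients are borrowed. The splitting of a witness into correct and erroneous parts appears in [13], and decompositions obtained by separating convex sets are surveyed by Gowers [6]. Removing one instance at a time is the plan of Levin's proof of Yao's XOR lemma; see [5]. Discounting success exponentially in the cost is the device used for decision trees by Ben-David and Blais [2]. The step from parities to thresholds is Unger's [14]. Our contribution is the induction over bounded functions in Section 3.

**1.3. Organization.** Section 2 collects definitions and known facts. Section 3 proves the main inequality, and Section 4 deduces Theorems 1.1–1.3. Beyond the separating hyperplane theorem, we quote without proof only the two results in Section 2.3, which say that the methods in question are lower bounds on quantum cost.

## 2. PRELIMINARIES

Logarithms are to base $2$ unless indicated. For real functions on a finite set $X$, we write $\langle\phi,\psi\rangle=\sum_x\phi(x)\psi(x)$ and $\|\psi\|_1=\sum_x|\psi(x)|$. The *contraction* of $P\colon X'\times X\to\mathbb R$ against $\psi\colon X\to\mathbb R$ is

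$$P_\psi(x')=\sum_{x\in X}P(x',x)\psi(x).$$

A Boolean function $f$ on $X$ is defined on a nonempty set $\operatorname{dom}f\subseteq X$. An *$\epsilon$-approximant* of $f$ is a function $\phi\colon X\to\mathbb R$ with $|\phi-f|\leqslant\epsilon$ on $\operatorname{dom}f$ and $|\phi|\leqslant1+\epsilon$ elsewhere.

**2.1. Matrix analysis.** A function on $X=U\times V$ is a matrix. A function on a product of sets $U_i\times V_i$ is a matrix with rows indexed by $\prod U_i$ and columns by $\prod V_i$.

The norm $\gamma_2(M)$ is the minimum of $\max_u\|a_u\|\cdot\max_v\|b_v\|$ over Euclidean vectors with $M(u,v)=\langle a_u,b_v\rangle$. It is at least $\|M\|_\infty$ and does not increase on passing to a submatrix. Its dual is $\gamma_2^*(\psi)=\max\{\langle M,\psi\rangle:\gamma_2(M)\leqslant1\}$. The least $\gamma_2$ norm of an $\epsilon$-approximant of $F$ is denoted $\gamma_{2,\epsilon}(F)$.

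The next fact is the dual form of the inequality $\gamma_2^*(\phi\otimes\psi)\leqslant\gamma_2^*(\phi)\gamma_2^*(\psi)$ of Cleve et al. [4], which [13] uses as a black box. For completeness, we prove it by the classical factorization argument; cf. [11].

FACT 2.1. $\gamma_2(P_\psi)\leqslant\gamma_2^*(\psi)\,\gamma_2(P)$.

*Proof.* We may assume $\kappa=\gamma_2^*(\psi)>0$. For families of vectors $a=(a_u)$ and $b=(b_v)$, put $B(a,b)=\sum_{u,v}\psi(u,v)\langle a_u,b_v\rangle$. Consider the points $((\|a_u\|^2)_u,(\|b_v\|^2)_v)$ that arise from families, of any dimension, with $B(a,b)\geqslant\kappa$. They form a convex set, as one sees by taking direct sums of scaled families. By the definition of $\kappa$, each has a coordinate at least $1$. Separating this set from $(-\infty,1)^{U\sqcup V}$ gives weights $p_u,q_v\geqslant0$ with $\sum p_u+\sum q_v=1$ such that

$$B(a,b)\geqslant\kappa\quad\Longrightarrow\quad\|a\|_p^2+\|b\|_q^2\geqslant1,$$

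where $\|a\|_p^2=\sum p_u\|a_u\|^2$ and $\|b\|_q^2=\sum q_v\|b_v\|^2$. Replacing $(a,b)$ by $(ta,b/t)$ and optimizing $t$ improves the conclusion to $2\|a\|_p\|b\|_q\geqslant1$. By homogeneity, $|B(a,b)|\leqslant2\kappa\|a\|_p\|b\|_q$ for all $a,b$. Thus $B(a,b)$ is the inner product of $(\sqrt{q_v}\,b_v)_v$ with a vector that depends only on $a$ and has length at most $2\kappa\|a\|_p$.

Now write $P((u',u),(v',v))=\langle a^{u'}_u,b^{v'}_v\rangle$ with vectors of squared length at most $\gamma_2(P)$. Then $P_\psi(u',v')=B(a^{u'},b^{v'})$, so that

$$\gamma_2(P_\psi)\leqslant2\kappa\,\gamma_2(P)\Big(\sum p_u\sum q_v\Big)^{1/2}\leqslant\kappa\,\gamma_2(P).\qquad\square$$

**2.2. Approximation by polynomials.** The degree of a real function on a hypercube is that of its multilinear representation. The least degree of an $\epsilon$-approximant of $f$ is denoted $\deg_\epsilon(f)$.

FACT 2.2. *If $\psi$ is orthogonal to all polynomials of degree less than $h$, then $P_\psi=0$ or $\deg P_\psi\leqslant\deg P-h$.*

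*Proof.* A monomial of $P$ survives the contraction only if at least $h$ of its variables are summed out. ∎

**2.3. Communication and query complexity.** An *algorithm* is a quantum protocol or a quantum query algorithm. Its *cost* is the worst-case number of qubits exchanged or queries made. In a protocol, only Bob is required to produce the output. We use two standard results.

- (Linial and Shraibman [9].) The matrix of acceptance probabilities of a cost-$c$ protocol, with arbitrary prior entanglement, has $\gamma_2$ norm at most $2^c$.
- (Beals et al. [1].) The acceptance probability of a cost-$c$ query algorithm is a polynomial of degree at most $2c$.

Let $P(x)$ be the expectation, on input $x$, of a $\pm1$-valued function of the output of a cost-$c$ algorithm. Then $\|P\|_\infty\leqslant1$ and, in the respective models,

$$\gamma_2(P)\leqslant16^c,\qquad\deg P\leqslant2c.\tag{2.1}$$

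For the first bound, allow one more qubit to announce the sign. This gives $\gamma_2(P)\leqslant2^{c+2}+1\leqslant16^c$ when $c\geqslant1$. When $c=0$, the function $P$ depends only on Bob's input, so that $\gamma_2(P)\leqslant1$.

## 3. PREPARATORY WORK

Fix $\epsilon\in(0,1)$ and put $L=\dfrac{2}{\epsilon(1-\epsilon)}$. To treat the two models together, we define the *size* $N(P)$ of a real function and the *hardness* $h(f)$ of a Boolean function.

- *Communication.* Let $N(P)=\gamma_2(P)$. Let $h(f)=\max\{1,\log_L\gamma_{2,\epsilon}(f)\}$ if $\gamma_{2,\epsilon}(f)\geqslant1$, and $h(f)=0$ otherwise.
- *Queries.* Let $N(P)=L^{\deg P}$, with $N(0)=0$. Let $h(f)=\deg_\epsilon(f)$.

In both models, $h(f)$ is either $0$ or at least $1$, and $\|P\|_\infty\leqslant N(P)$ whenever $\|P\|_\infty\leqslant1$. Moreover, $P_\psi$ is a linear combination of restrictions of $P$ with coefficients $\psi(x)$, so that

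$$\|\psi\|_1\leqslant1\quad\Longrightarrow\quad\|P_\psi\|_\infty\leqslant\|P\|_\infty\ \text{ and }\ N(P_\psi)\leqslant N(P).\tag{3.1}$$

**3.1. The hard distribution.** For a distribution $\mu$ on $\operatorname{dom}f$, let $\mu f$ be the pointwise product, extended by zero to $X$.

LEMMA 3.1. *Let $h=h(f)\geqslant1$. There are a distribution $\mu_f$ on $\operatorname{dom}f$, functions $\psi,\xi$ with $\|\psi\|_1,\|\xi\|_1\leqslant1$, and numbers $\eta\in[0,1)$ and $\kappa\geqslant0$ such that*

$$(1-\eta)\,\mu_ff=\psi-\eta\xi,\tag{3.2}$$

$$N(P_\psi)\leqslant\kappa N(P)\quad\text{for all }P,\tag{3.3}$$

$$\kappa^{1/d}+\eta\leqslant(1-\epsilon)(1-\eta)\quad\text{for }1\leqslant d\leqslant h.\tag{3.4}$$

*Proof.* Let $\mathscr C$ be the open ball $\{M:\gamma_2(M)<\gamma_{2,\epsilon}(f)\}$ in the communication model, and the space of polynomials of degree less than $h$ in the query model. The $\epsilon$-approximants $\phi$ of $f$ form a convex set disjoint from $\mathscr C$. Hence there is $\psi$ with $\|\psi\|_1=1$ and $\sup_{M\in\mathscr C}\langle M,\psi\rangle\leqslant\min_\phi\langle\phi,\psi\rangle$.

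Let $X^+=\{x\in\operatorname{dom}f:f(x)\psi(x)>0\}$ and $\eta=\sum_{x\notin X^+}|\psi(x)|$. Minimizing over each value $\phi(x)$ separately gives

$$0\leqslant\sup_{M\in\mathscr C}\langle M,\psi\rangle\leqslant(1-\epsilon)(1-\eta)-(1+\epsilon)\eta=1-\epsilon-2\eta.\tag{3.5}$$

In particular, $\eta\leqslant(1-\epsilon)/2$. Let $\mu_f$ be the distribution $|\psi|$ conditioned on $X^+$. Let $\eta\xi$ be the part of $\psi$ outside $X^+$, with $\xi=0$ if $\eta=0$. This gives (3.2).

In the query model, (3.5) forces $\psi$ to be orthogonal to the subspace $\mathscr C$, so Fact 2.2 gives (3.3) with $\kappa=L^{-h}$. In the communication model, Fact 2.1 and (3.5) give (3.3) with

$$\kappa=\gamma_2^*(\psi)\leqslant\frac{1-\epsilon-2\eta}{\gamma_{2,\epsilon}(f)}.$$

It remains to check (3.4). If $\kappa\leqslant L^{-h}$, then

$$\kappa^{1/d}+\eta\leqslant\frac1L+\frac{1-\epsilon}2=(1-\epsilon)\,\frac{1+\epsilon}2\leqslant(1-\epsilon)(1-\eta).$$

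Otherwise we are in the communication model with $1\leqslant\gamma_{2,\epsilon}(f)<L$. Then $d=h=1$ and $\kappa+\eta\leqslant1-\epsilon-\eta\leqslant(1-\epsilon)(1-\eta)$. ∎

When $h(f)=0$, let $\mu_f$ be any distribution on $\operatorname{dom}f$.

**3.2. The correlation bound.** All of our results come from the following inequality.

THEOREM 3.2. *Let $f_i$ be a Boolean function on $X_i$ with hardness $h_i$, and draw $x_i\sim\mu_{f_i}$ independently $(i=1,\dots,n)$. Then for every $P\colon\prod X_i\to[-1,1]$ and every real $d\geqslant1$,*

$$\left|\mathbf E\left[P(x_1,\dots,x_n)\prod_{i=1}^nf_i(x_i)\right]\right|^{d}\leqslant N(P)\prod_{i=1}^n(1-\epsilon)^{\min\{h_i,d\}}.\tag{3.6}$$

*Proof.* We use induction on $n$. If all $h_i$ vanish, and in particular if $n=0$, the left side is at most $\|P\|_\infty\leqslant N(P)$, as required.

Otherwise, renumber so that $h_n\geqslant1$ is the largest hardness. We may assume $d\leqslant h_n$. Indeed, lowering a larger $d$ to $h_n$ leaves the right side unchanged and cannot decrease the left side, since the expectation lies in $[-1,1]$.

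Put $w=\bigotimes_{i<n}\mu_{f_i}f_i$ and $C=\prod_{i<n}(1-\epsilon)^{\min\{h_i,d\}/d}$. The induction hypothesis says that

$$|\langle Q,w\rangle|\leqslant C\,N(Q)^{1/d}\qquad\text{whenever }\|Q\|_\infty\leqslant1.$$

Take $\psi,\xi,\eta,\kappa$ from Lemma 3.1 for $f_n$. By (3.1), the hypothesis applies to $P_\psi$ and $P_\xi$. Therefore,

$$\begin{aligned}
|\langle P,\,w\otimes\mu_{f_n}f_n\rangle|
&\leqslant\frac{|\langle P_\psi,w\rangle|+\eta\,|\langle P_\xi,w\rangle|}{1-\eta}&&\text{by (3.2)}\\
&\leqslant\frac{\kappa^{1/d}+\eta}{1-\eta}\;C\,N(P)^{1/d}&&\text{by (3.1) and (3.3)}\\
&\leqslant(1-\epsilon)\,C\,N(P)^{1/d}&&\text{by (3.4).}
\end{aligned}$$

Since $\min\{h_n,d\}=d$, raising to the power $d$ gives (3.6). ∎

## 4. QUANTUM COMMUNICATION AND QUERY COMPLEXITY

Set $\epsilon=1/5$, so that $L=25/2<16$. In both models, (2.1) gives

$$N(P)\leqslant2^{8c}\tag{4.1}$$

whenever $P$ is the expectation of a sign computed from the output of a cost-$c$ algorithm. We have $h(f)=\deg_{1/5}(f)$ for queries. For communication, $\gamma_{2,1/5}\geqslant\gamma_{2,1/4}$ gives $h(F)\geqslant\mathrm{GDM}(F)/4$. It therefore suffices to prove lower bounds in terms of hardness.

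Fix $f_1,\dots,f_n$, numbered so that $h_1\leqslant\cdots\leqslant h_n$, and draw the inputs from $\prod\mu_{f_i}$. Let $r=\lceil0.99n\rceil$ and $H=h_1+\cdots+h_r$. In Sections 4.1 and 4.2, we consider an algorithm of cost $c<H/400$. Then $H>0$, and hence $h_r\geqslant1$. Put

$$d=h_r,\qquad a_i=\min\{h_i/d,1\},\qquad k=a_1+\cdots+a_n.$$

The terms with $i\geqslant r$ give $k\geqslant n-r+1$, and those with $i\leqslant r$ give $k\geqslant H/d$. Consequently,

$$k>n/100,\qquad2^{8c/d}\leqslant2^{k/50}.\tag{4.2}$$

**4.1. XOR lemmas.**

THEOREM 4.1. *An algorithm of cost $c<H/400$ computes $\bigotimes f_i$ with probability at most $\frac12+\frac12\cdot2^{-n/400}$.*

*Proof.* Let $P$ be the expected output. The success probability is $\frac12+\frac12\mathbf E[P\prod f_i]$. By Theorem 3.2, (4.1), and (4.2),

$$\mathbf E\Big[P\prod f_i\Big]\leqslant2^{k/50}(4/5)^k\leqslant2^{-k/4}\leqslant2^{-n/400}.\qquad\square$$

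**4.2. Direct product theorems.** Following Unger [14], we expand an exponential moment of the number of mistakes in terms of parities.

THEOREM 4.2. *An algorithm of cost $c<H/400$ for $(f_1,\dots,f_n)$ makes at most $n/4000$ mistakes with probability at most $2^{-n/4000}$.*

*Proof.* Let $z\in\{-1,+1\}^n$ be the output, let $y_i=z_if_i(x_i)$, and let $W$ be the number of $i$ with $y_i=-1$. For $S\subseteq\{1,\dots,n\}$, the function $\mathbf E[\prod_{i\in S}z_i\mid x]$ is bounded by $1$ and obeys (4.1). By (3.1), both properties survive averaging over the inputs $x_i$ with $i\notin S$. Applying Theorem 3.2 to the instances in $S$ and using (4.2), we obtain

$$\mathbf E\prod_{i\in S}y_i\leqslant2^{k/50}\prod_{i\in S}(4/5)^{a_i}\leqslant2^{k/50}\prod_{i\in S}\Big(1-\frac{a_i}5\Big),$$

where the last step is Bernoulli's inequality for $a_i\in[0,1]$. Now $2^{-W}=\prod_i(3+y_i)/4$ is a multilinear polynomial in $y$ with nonnegative coefficients. Bounding its expectation term by term gives

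$$\mathbf E\,2^{-W}\leqslant2^{k/50}\prod_{i=1}^n\Big(1-\frac{a_i}{20}\Big)\leqslant2^{k/50}e^{-k/20}\leqslant2^{-k/20}\leqslant2^{-n/2000}.$$

By Markov's inequality, $\mathbf P[W\leqslant n/4000]\leqslant2^{n/4000}\,\mathbf E\,2^{-W}\leqslant2^{-n/4000}$. ∎

Theorems 4.1 and 4.2 prove Theorem 1.1 and its query counterpart in Theorem 1.3.

**4.3. Direct sum theorems.**

THEOREM 4.3. *An algorithm that computes $\bigotimes f_i$ with worst-case probability $4/5$ has cost $c\geqslant T/300$, where $T=h_1+\cdots+h_n$.*

*Proof.* Assume $T>0$. The majority vote of five independent runs costs $5c$ and errs with probability less than $0.06$ on every input in the domain. Its expected output thus has correlation at least $0.88$ with $\bigotimes f_i$. Theorem 3.2 with $d=h_n\leqslant T$ and (4.1) give

$$0.88^{T}\leqslant0.88^{h_n}\leqslant2^{40c}\,0.8^{T}.$$

Hence $40c\geqslant T\log1.1$, and the claim follows. ∎

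This completes the proofs of Theorems 1.2 and 1.3. Without the majority vote, the same calculation applies to algorithms whose average success probability under $\prod\mu_{f_i}$ is at least $0.94$.

**4.4. Consequences for approximation.** Theorem 3.2 concerns arbitrary bounded functions, so it also gives XOR lemmas for the two complexity measures themselves. Let $h=h(f)\geqslant1$ and $\delta=(4/5)^{n/4}$, and let $\phi$ be a $(1-\delta)$-approximant of $f^{\otimes n}$. Then $P=\phi/(2-\delta)$ is bounded by $1$, and its correlation with $f^{\otimes n}$ is at least $\delta/(2-\delta)\geqslant\delta^2$. Taking $d=h$ in (3.6) yields $N(\phi)\geqslant N(P)\geqslant(5/4)^{nh/2}$. In the two models, this reads

$$\deg_{1-\delta}(f^{\otimes n})=\Omega(n\deg_{1/5}(f)),\qquad\log\gamma_{2,1-\delta}(F^{\otimes n})=\Omega(n\,\mathrm{GDM}(F)),$$

the latter for every $F$ with $\mathrm{GDM}(F)>0$.
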